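# Chip-firing and the inverse eigenvalue problem for tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the two conjectures of Galuppi, Gesmundo, Turatti and Venturello on tensors of order $d\ge3$ that share a characteristic polynomial. First, outside the formats in which a general spectrum can be prescribed, a general tensor is determined by its spectrum up to diagonal similarity and finitely many choices. Second, only finitely many complex symmetric tensors have any given spectrum. We also count the symmetric tensors that share the spectrum of a general one. In dimension $n+1$ there are $d^n(n+1)!$ of them, all related by the obvious symmetries, except in three formats where there are $24$, $24$ and $51840$. The first result uses a factorization for dense tensors that resembles the chip-firing factorization that Li, Su and Fallat obtained for hypertrees.

## 1. Introduction

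We work over $\mathbb C$. Fix $n\ge1$ and $d\ge3$, and put
$$m=d-1,\qquad D=(n+1)m^n .$$
The eigenvalues of a tensor of order $d$ and dimension $n+1$, in the sense of Lim [9] and Qi [10], depend only on the associated tuple $F=(F_0,\dots,F_n)$ of forms of degree $m$ in $x_0,\dots,x_n$. They are the numbers $\lambda$ for which the system $F_i(x)=\lambda x_i^m$ has a nonzero solution. Equivalently, they are the roots of the *characteristic polynomial*
$$\phi_F(\lambda)=\operatorname{Res}(\lambda x_0^m-F_0,\dots,\lambda x_n^m-F_n),$$
which is monic of degree $D$.

Let $\mathcal T$ be the space of these tuples, and let $\Phi$ be the map $F\mapsto\phi_F$. It is invariant under *diagonal similarity*:
$$F_i(x)\longmapsto z_i^{-m}F_i(z_0x_0,\dots,z_nx_n),\qquad z\in(\mathbb C^\times)^{n+1}.$$

Symmetric tensors correspond to $F=\frac1d\nabla f$, where $f$ lies in the space $W$ of forms of degree $d$. Let $\Delta(f)=\operatorname{Res}(\frac1d\nabla f)$ be the discriminant. For any nonsingular $u\in W$, put
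$$\Phi_u(f)=\Delta(\lambda u-f)/\Delta(u).$$
For the Fermat form $u=\sum x_i^d$, this is the restriction $\Phi_{\rm sym}$ of $\Phi$ to symmetric tensors.

### Previous results

Ye and Hu [12, Theorem 1.1] proved that $\Phi$ is dominant exactly when $n=1$ or $(n,d)\in\{(2,3),(3,3),(2,4)\}$. These are the cases with $(n-1)(d-2)\le2$. Galuppi, Gesmundo, Turatti and Venturello [5] observed that diagonal similarity forces the general fiber of $\Phi$ to have dimension at least $n$. They posed the following problems.

1. **[5, Conjecture 1.2].** If $\Phi$ is not dominant, its general fiber is equidimensional of dimension $n$.
2. **[5, Conjecture 1.3].** All fibers of $\Phi_{\rm sym}$ are finite. They proved this for $n=1$ and for $(n,d)=(2,3)$ [5, Theorem 1.4].
3. **[5, §1].** Find the cardinality of the general fiber of $\Phi_{\rm sym}$. They gave the lower bound $d^n(n+1)!$ and found numerically that it is attained for $(n,d)=(1,5),(1,6)$. For $(1,3)$ and $(1,4)$ they found the value $24$, which they explained only for $(1,3)$.

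To our knowledge these are the best previous results on the three problems.

### New results

**Theorem A.** *Suppose $(n-1)(d-2)>2$. Then the general fiber of $\Phi$ is a finite union of closed $n$-dimensional diagonal similarity classes.*

This proves the first conjecture. Together with [12], it shows that in every format the variety of characteristic polynomials has dimension
$$\min\Big\{D,\ (n+1)\tbinom{n+m}{m}-n\Big\}.$$

**Theorem B.** *For every nonsingular $u\in W$, the morphism $\Phi_u$ is finite. Equivalently, no line in $\mathbb PW$ meets the discriminant hypersurface in exactly one point.*

This proves the second conjecture. In particular, a complex symmetric tensor of order at least three whose only eigenvalue is $0$ must vanish. This is false for matrices.

**Theorem C.** *Let $u$ be nonsingular and $(n,d)\notin\{(1,3),(1,4),(2,3)\}$. For general $f\in W$,*
$$\Phi_u^{-1}(\Phi_u(f))=\{f\circ A:\ A\in GL_{n+1},\ u\circ A=u\}.$$
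*In particular, the general fiber of $\Phi_{\rm sym}$ has exactly $d^n(n+1)!$ elements. For $(n,d)=(1,3),(1,4),(2,3)$, the general fiber of $\Phi_{\rm sym}$ has exactly $24$, $24$ and $51840$ elements, respectively.*

So, outside three formats, the spectrum determines a general symmetric tensor up to permuting the coordinates and multiplying them by $d$-th roots of unity. We do not decide whether the finite union in Theorem A is a single class.

### Method

Li, Su and Fallat [8] factor the characteristic polynomial of a hypertree by reading monomials as chip configurations and eigenvalue equations as toppling rules. A root vertex fires only when all other vertices are stable. The strong components of the resulting digraph supply factors, and a degree count shows that there are no others. Chip-firing was used earlier for starlike hypergraphs in [2].

A dense tensor has no such exact decomposition into small components. Near a diagonal tensor, the implicit function theorem gives a similar one, in which a single kind of toppling is dominant, namely the one that sends $m$ chips straight to the root. The characteristic polynomial then factors over Cayley digraphs of the sandpile group $(\mathbb Z/m)^n$. The leading terms of the arc weights come from short toppling sequences, and they give enough independent spectral invariants for Theorem A (§§2–3).

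Theorems B and C require control of whole fibers. Their proofs (§§4–5) use Hodge theory and a covering argument instead.

## 2. A chip-firing factorization near a diagonal tensor

Let $I=\{0,\dots,n\}$. A *configuration* is a vector of nonnegative integers, which we regard both as numbers of chips and as the exponent of a monomial. It is *stable* if every entry is at most $m-1$. Write $|s|$ for the number of chips in $s$.

Let $\mathcal M$ be the set of stable configurations of $m$ chips on $I$. These index the monomials of degree $m$ that are not pure powers. For a root $i\in I$, let
$$S_i=\{0,\dots,m-1\}^{I\setminus\{i\}} .$$
This is a group under addition modulo $m$, written $\oplus$. Chips at the root are ignored in this addition.

We use parameters $p=(a,c,h)$ consisting of:

- distinct numbers $a_0,\dots,a_n$;
- nonzero numbers $c_{ij}$ for $i\ne j$;
- forms $h_i=\sum_{\beta\in\mathcal M}h_{i\beta}x^\beta$.

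Put $c_{ii}=1$ and $c_i^\beta=\prod_kc_{ik}^{\beta_k}$. For small $\delta,\eta$ define
$$b_{ji}=(a_i-a_j)c_{ij}^m,\qquad g_j=\sum_{k\ne j}b_{jk}x_k^m+\eta h_j,\qquad F_j=a_jx_j^m+\delta^mg_j .$$
In this section $O(\cdot)$ denotes a holomorphic multiple, and $[t^s]$ extracts a coefficient.

**Proposition 2.1.** *Fix $p_0$. Near $(p,\delta,\eta)=(p_0,0,0)$ there are holomorphic functions $\Lambda_{i,s}$, for $i\in I$ and $s\in S_i$, such that*
$$\phi_F(\lambda)=\prod_{i\in I}\det(\lambda-C_i).$$
*Here $C_i$ is the adjacency matrix of the Cayley digraph on $S_i$ in which the arc $r\to r\oplus s$ has weight $\Lambda_{i,s}$. Moreover $\Lambda_{i,0}=a_i+O(\delta)$, and for $s\ne0$,*
$$\frac{\Lambda_{i,s}}{\delta^{m+|s|}}=c_i^s\,[t^s]\Big(\eta h_i(t)+\eta^2\sum_{j\ne i}\sum_{\beta\in\mathcal M}\frac{\beta_j}{m}\,\frac{h_{i\beta}t^\beta h_j(t)}{b_{ji}}\Big)+O(\eta^3)+O(\delta),\tag{2.1}$$
*where $t_i=1$ and the other $t_j$ are indeterminates.*

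*Proof.* **Step 1: the eigenvalues attached to a root.** Fix $i$. Put $t_i=y_i=1$ and $x_j=t_jy_j$. Consider the equations
$$y_j^m\Big(1+\frac{\varepsilon g_i(x)}{a_i-a_j}\Big)=\frac{g_j(x)}{b_{ji}}\qquad(j\ne i).\tag{2.2}$$
When $t_j=0$ for all $j\ne i$, we have $g_i(x)=0$ and $g_j(x)=b_{ji}$, so the equations read $y_j^m=1$. The implicit function theorem gives a holomorphic solution $y(t,\varepsilon,\eta,p)$ that equals $(1,\dots,1)$ there. Write
$$L=g_i(x)=\sum_\kappa L_\kappa(\varepsilon,\eta,p)\,t^\kappa .$$

Let $\zeta=(\zeta_j)_{j\ne i}$ be a tuple of $m$-th roots of unity. Substitute $t_j=\delta c_{ij}\zeta_j$ and $\varepsilon=\delta^m$, and put $\lambda_{i,\zeta}=a_i+\delta^mL$. Multiplying (2.2) by $(a_i-a_j)t_j^m=\delta^mb_{ji}$ gives $F_j(x)=\lambda_{i,\zeta}x_j^m$. The same equation holds for $j=i$ by definition. Thus $\lambda_{i,\zeta}$ is an eigenvalue of $F$.

Grouping exponents modulo $m$ gives
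$$\lambda_{i,\zeta}=\sum_{s\in S_i}\Lambda_{i,s}\zeta^s,\qquad 
\Lambda_{i,s}=a_i\mathbf 1_{s=0}+\delta^m\sum_{\kappa\equiv s}\delta^{|\kappa|}c_i^\kappa L_\kappa(\delta^m,\eta,p).\tag{2.3}$$
The characters of $S_i$ diagonalize $C_i$, so its eigenvalues are the $\lambda_{i,\zeta}$. For $s\ne0$, the left side of (2.1) equals $c_i^sL_s(0,\eta,p)+O(\delta)$.

**Step 2: counting topplings.** To compute $L_s(0,\eta,p)$ for stable $s$, set $\varepsilon=0$ and work modulo the ideal $(t_j^m:j\ne i)$. We obtain two rules:
$$L\,y^r=\eta\sum_{\beta\in\mathcal M}h_{i\beta}t^\beta y^{r+\beta},\qquad\qquad y_j^m=1+\eta\,\frac{h_j(x)}{b_{ji}}\quad(j\ne i).$$
The first fires the root, adding $\beta$ to the configuration $r$. The second topples $j$: its $m$ chips either go to the root, with weight $1$, or are redistributed, with weight $O(\eta)$. The second rule also shows that $y_j\equiv1\pmod\eta$, because $1+y_j+\dots+y_j^{m-1}$ is a unit.

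Let $r\in S_i$. In $r+\beta$, a vertex $j\ne i$ has fewer than $2m$ chips, and it is unstable exactly when $r_j\ge m-\beta_j$. Toppling each unstable vertex once gives
$$y^{r+\beta}=y^{r\oplus\beta}+\eta\sum_{j\ne i:\ r_j\ge m-\beta_j}\frac{h_j(t)}{b_{ji}}+O(\eta^2).$$
Now sum the firing rule over all $r\in S_i$. The map $r\mapsto r\oplus\beta$ is a permutation, and $j$ topples for a fraction $\beta_j/m$ of the configurations $r$. With $\Sigma=\sum_ry^r=m^n+O(\eta)$, we get
$$L\,\Sigma=\eta h_i(t)\,\Sigma+\eta^2m^n\sum_{j\ne i}\sum_\beta\frac{\beta_j}{m}\frac{h_{i\beta}t^\beta h_j(t)}{b_{ji}}+O(\eta^3).$$
Dividing by the unit $\Sigma$ proves (2.1).

**Step 3: there are no other factors.** The $D$ germs $\lambda_{i,\zeta}$ are pairwise distinct. For different $i$ this is clear at $\delta=0$. For fixed $i$, the coefficient of $\delta^{m+1}\eta$ in $\lambda_{i,\zeta}-\Lambda_{i,0}$ is
$$\sum_{j\ne i}c_{ij}\,h_{i,(m-1)e_i+e_j}\,\zeta_j ,$$
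and this function of $p$ determines $\zeta$. The ring of holomorphic germs is a domain, and $\phi_F$ is monic of degree $D$. Hence $\phi_F=\prod_{i,\zeta}(\lambda-\lambda_{i,\zeta})$. ∎

## 3. Proof of Theorem A

Let $Y$ be the closure of $\Phi(\mathcal T)$. Note that $\dim\mathcal T=(n+1)(1+n+|\mathcal M|)$. The main task is to prove
$$\dim Y\ \ge\ (n+1)(1+|\mathcal M|)+n^2=\dim\mathcal T-n.\tag{3.1}$$

**Limits of the arc weights.** Put $P_{i\beta}=c_i^\beta h_{i\beta}$, and use $(a,c,P)$ as coordinates on the parameter space. For a stable configuration $\sigma$ of $2m$ chips on $I$, define
$$Q_{i\sigma}=\sum_{j\ne i}\ \sum_{\substack{\beta,\gamma\in\mathcal M\\ \beta+\gamma=\sigma}}\frac{\beta_jP_{i\beta}P_{j\gamma}}{m(a_i-a_j)}\prod_{k\in I}\Big(\frac{c_{ik}}{c_{ij}c_{jk}}\Big)^{\gamma_k}.\tag{3.2}$$
Let first $\delta\to0$ and then $\eta\to0$. Proposition 2.1 gives the following limits, together with convergence of the derivatives in $p$.

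- $\Lambda_{i,0}\to a_i$.
- If $s$ is $\beta\in\mathcal M$ with its $i$-th entry deleted, then $s\neq0$ and $\eta^{-1}\delta^{-m-|s|}\Lambda_{i,s}\to P_{i\beta}$.
- If $s$ is $\sigma$ with its $i$-th entry deleted, then $|s|>m$, so $[t^s]h_i=0$ and $\eta^{-2}\delta^{-m-|s|}\Lambda_{i,s}\to Q_{i\sigma}$.

Suppose the map $p\mapsto(a,P,Q)$ has Jacobian rank $\varrho$ at $p_0$. Then for suitable fixed nonzero $\eta$ and $\delta$, the map $p\mapsto(\Lambda_{i,s})$ has rank at least $\varrho$ at $p_0$. By (2.3) and Fourier inversion, so does $p\mapsto(\lambda_{i,\zeta})$.

The last map takes values in the preimage of $Y$ under the finite map from roots to coefficients. Therefore $\dim Y\ge\varrho$. To prove (3.1), it is enough to find a point where $\partial Q/\partial c$, with $a$ and $P$ held fixed, has rank at least $n^2$.

**A star-shaped choice.** Take any distinct $a_i$, and choose $P$ as follows:

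- $P_{0\gamma}=1$ if $\gamma\in\mathcal M$ and $\gamma_0=0$;
- $P_{i\beta}=1$ if $i\ge1$ and $\beta=(m-1)e_0+e_l$ for some $l\ge1$;
- all other coordinates of $P$ are $0$.

For $1\le i,k\le n$ put $z_{ik}=c_{ik}/(c_{i0}c_{0k})$. These $n^2$ functions have independent differentials. Indeed, for $k\ne i$ only $z_{ik}$ involves $c_{ik}$, and the remaining functions are $z_{ii}=1/(c_{i0}c_{0i})$.

Let $\tau\in\{0,\dots,m-1\}^n$ have $|\tau|=m+1$, and put $\sigma=(m-1,\tau)$. Let $i\ge1$. A nonzero term of (3.2) has $\beta_0=m-1$, hence $\gamma_0=0$, hence $j=0$. So
$$Q_{i\sigma}=\frac{m-1}{m(a_i-a_0)}\sum_{l:\ \tau_l>0}\ \prod_{k=1}^nz_{ik}^{(\tau-e_l)_k}.$$
Evaluate at the point where all $c_{jk}=1$. There the gradient of $Q_{i\sigma}$ with respect to $(z_{i1},\dots,z_{in})$ is a nonzero multiple of
$$v(\tau)=\sum_{l:\ \tau_l>0}(\tau-e_l)=r\tau-\mathbf 1_{\operatorname{supp}\tau},\qquad r=|\operatorname{supp}\tau|\ge2 .$$

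The hypothesis $(n-1)(d-2)>2$ says exactly that $n(m-1)>m+1$. We can therefore choose $\tau$ with $\tau_1=m-1$, and its entries are then not all equal. Since $r\ge2$, the entries of $v(\tau)$ are not all equal either. Their sum is $rm\ne0$.

The coordinate permutations of such a vector span $\mathbb C^n$: differences of permutations give every $e_k-e_l$, and the vector itself has nonzero sum. So, as $\tau$ is permuted, the differentials $dQ_{i\sigma}$ span $dz_{i1},\dots,dz_{in}$. Doing this for $i=1,\dots,n$ gives rank at least $n^2$, which proves (3.1).

**The fibers.** Let $B\subset\mathcal T$ be the hypersurface on which the coefficient of $x_k^m$ in $F_j$ vanishes for some $j\ne k$. Diagonal similarity multiplies this coefficient by $(z_k/z_j)^m$. So for $F\notin B$ the orbit map from $(\mathbb C^\times)^{n+1}/\mathbb C^\times$ is proper with finite fibers, and the orbit is closed of dimension $n$. Hence equality holds in (3.1).

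By the fiber dimension theorem, a general fiber of $\Phi$ has pure dimension $n$ and meets $B$ in dimension less than $n$. Each of its irreducible components is invariant under the connected torus and contains a point outside $B$. It therefore equals the orbit of that point. ∎

## 4. Proof of Theorem B

The non-leading coefficients of $\Phi_u(f)$ are homogeneous of positive degree in $f$. Such polynomials define a finite morphism if and only if their only common zero is $0$. This reduction is also used in [5]. If $\Phi_u(f)=\lambda^D$, then $u+tf$ is nonsingular for every $t\in\mathbb C$. So it suffices to prove the following.

**Proposition 4.1.** *If $u_t=u+tf$ is nonsingular for every $t\in\mathbb C$, then $f=0$.*

We use three standard facts.

**(K)** If $r$ forms of degree $e\ge2$ in $r$ variables have no nontrivial common zero, then they form a regular sequence. Their syzygies are generated by the Koszul relations, so they satisfy no nontrivial relation with linear coefficients.

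**(H1)** A polarized variation of Hodge structure over the affine line $\mathbb C$ is constant. This follows from the negative horizontal curvature of period domains and the Schwarz lemma [7, §9].

**(H2)** Let $U$ be a nonsingular form of degree $d$ in $N\geq4$ variables, with Jacobian ring $R$. Then $R_{kd-N}\cong H^{N-1-k,\,k-1}_{\rm prim}(\{U=0\})$. Under these isomorphisms, the derivative of the period map in the direction of a form $f$ is a nonzero multiple of multiplication by $f$ [11, Chapter 6].

*Proof.* **Step 1: $f$ lies in the Jacobian ideal of each $u_t$.** Add new variables and put $U_t=u_t+y_1^d+\dots+y_r^d$. Choose $r$ so that the total number of variables is $kd$ for some $k\ge2$. The hypersurfaces $\{U_t=0\}$ form a smooth projective family over the affine line.

By (H1) and (H2), multiplication by $f$ from $R_0=\mathbb C$ to $R_d$ is zero for every $t$. So $f$ lies in the Jacobian ideal of $U_t$. Setting $y=0$ proves the claim.

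**Step 2: a polynomial trivialization.** By Step 1 and (K), there is a unique matrix $A(t)$ with
$$f(x)=\nabla u_t(x)\cdot A(t)x .$$
It depends holomorphically on $t$, since it solves a holomorphic linear system of full column rank. Let $K(t)$ be the entire, invertible solution of $K'=-AK$ with $K(0)=\mathrm{Id}$. Then $\frac{d}{dt}u_t(K(t)x)=0$. Hence $G=K^{-1}$ satisfies
$$u_t=u\circ G(t),\qquad G(0)=\mathrm{Id}.$$

By (K), the stabilizer of $u$ in $GL_{n+1}$ has zero Lie algebra, so it is finite. The algebraic set $\{(t,G):u\circ G=u_t\}$ therefore has finite fibers over the $t$-line. It follows that the entries of $G(t)$ are algebraic functions. They are also entire, so they are polynomials. Since $\det G(t)$ never vanishes, it equals $1$.

**Step 3: the pole at infinity.** We adapt the classical weight argument for the stability of nonsingular hypersurfaces. Put $s=1/t$ and take the Smith normal form
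$$G=P\operatorname{diag}(s^{w_0},\dots,s^{w_n})\,Q,\qquad P,Q\in GL_{n+1}(\mathbb C[[s]]).$$
Here $w_0\le\dots\le w_n$ are integers with sum $0$. Let $v=u\circ P$. Its reduction $\bar v$ modulo $s$ is nonsingular. The form
$$v(s^{w_0}x_0,\dots,s^{w_n}x_n)=u_t(Q^{-1}x)$$
has at most a simple pole in $s$. So every monomial $x^\alpha$ of $\bar v$ satisfies $w\cdot\alpha\ge-1$.

We claim that
$$mw_i+w_{n-i}\ge-1\qquad(0\le i\le n).\tag{4.1}$$
If this failed for some $i$, the derivatives $\partial_j\bar v$ with $j\le n-i$ would vanish identically on the $\mathbb P^i$ spanned by $e_0,\dots,e_i$. The remaining $i$ derivatives have a common zero on that $\mathbb P^i$. Then $\bar v$ would be singular, a contradiction.

Adding (4.1) for $i$ and $n-i$ gives $d(w_i+w_{n-i})\ge-2$. As $d\ge3$, the integer $w_i+w_{n-i}$ is nonnegative. The weights sum to zero, so $w_{n-i}=-w_i$. Now (4.1) with $i=0$ gives
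$$(d-2)w_0\ge-1 .$$
If $d\ge4$, then $w_0\geq0$. So the polynomial $G$ has no pole at infinity and is constant. Hence $f=0$.

**Step 4: cubics.** If $d=3$, then $w_0\ge-1$, so $G=\mathrm{Id}+tM$ for a constant matrix $M$. The coefficient of $t^2$ in $u(x+tMx)=u(x)+tf(x)$ gives
$$x\cdot\nabla u(Mx)=0\quad\text{for all }x.\tag{4.2}$$
Replacing $x$ by $x+\kappa$ with $\kappa\in\ker M$ shows that $\kappa\cdot\nabla u(Mx)=0$.

Suppose $M$ has rank $r\ge1$. Let $b_1,\dots,b_r$ be a basis of a complement of $\ker M$, and define quadrics
$$q_j(z_1,\dots,z_r)=b_j\cdot\nabla u\Big(\sum_lz_lMb_l\Big),\qquad 1\le j\le r.$$
A nontrivial common zero would give a singular point of $u$, so there is none. But (4.2) says that $\sum_jz_jq_j=0$, contradicting (K). Thus $M=0$ and $f=0$. ∎

This proves Theorem B. We record a consequence. Let $\rho(f)$ be the largest modulus of a root of $\Phi_u(f)$. The function $\rho$ is continuous, satisfies $\rho(cf)=|c|\rho(f)$, and is positive for $f\ne0$. By compactness there is a constant $C$ with
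$$C^{-1}\|f\|\le\rho(f)\le C\|f\|\qquad(f\in W).\tag{4.3}$$

## 5. Proof of Theorem C

We show that $\Phi_u$ is an immersion outside codimension two. Together with finiteness, this forces its general fibers to be orbits of a linear group.

Let $Z_f\subset\mathbb P^n\times\mathbb C$ be the scheme defined by $\nabla f(x)=\lambda\nabla u(x)$. Since $\nabla u$ has no zero on $\mathbb P^n$, projection identifies $Z_f$ with the subscheme of $\mathbb P^n$ cut out by the $2\times2$ minors of the matrix with rows $\nabla u$ and $\nabla f$. This determinantal description of eigenvectors is standard; see [1].

If $Z_f$ is finite, the multiplicity of a root $\lambda$ of $\Phi_u(f)$ equals the length of the part of $Z_f$ supported over $\lambda$. Indeed, the incidence variety of square systems with a marked common zero is smooth and maps birationally onto the resultant hypersurface. The assertion is then the projection formula [4, Theorem 6.2 and Proposition 7.1].

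### 5.1. Multiple eigenvalues in codimension one

**Lemma 5.1.** *There is a closed subset $R\subset W$ of codimension at least two such that, for $f\notin R$, the scheme $Z_f$ is finite and $\Phi_u(f)$ has at least $D-2$ simple roots.*

*Proof.* For a root $\lambda$, put $q=f-\lambda u$. At a singular point $x$ of $q$, the Hessian matrix $H$ of $q$ satisfies $Hx=0$. Expand $q$ at $x$ in an affine chart. Call $x$ a *node* if the quadratic term is nondegenerate. Call it a *cusp* if the quadratic term has a one-dimensional kernel on which the cubic term is nonzero.

A *marking* of $\lambda$ is a finite scheme made of singular points $x$ of $q$, each either reduced or doubled in a direction $v\in\ker H\setminus\mathbb Cx$. Its *functionals* are the linear combinations of the corresponding maps $g\mapsto g(x)$ and $g\mapsto\partial_vg(x)$ on $W$. Since $d\ge3$, any scheme of length at most four imposes independent conditions on $W$.

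Let $R$ be the closure of the set of $f$ satisfying one of the following conditions.

**(a)** Some root has a marking of length three.

**(b)** Two different roots each have a marking of length at most two with a nonzero functional that vanishes on $u$.

**(c)** Some $q$ has a singular point that is neither a node nor a cusp.

**(d)** Some $q$ has a singular point $x$ with $u(x)=0$, and one of the following holds: $q$ has another singular point; $x$ is not a node; or the quadratic term is degenerate on the tangent space of $\{u=0\}$ at $x$.

*Conditions (a) and (b) have codimension at least two.* Otherwise one of them holds on a dense subset of an irreducible hypersurface $E$. By generic smoothness, near a general $f\in E$ the roots and marked points can be chosen holomorphically along $E$. Differentiating $\nabla f(x)=\lambda\nabla u(x)$ in a direction $g\in T_fE$ gives
$$H\dot x+\nabla g(x)=\dot\lambda\,\nabla u(x).\tag{5.1}$$
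Pair this with $x$ and with $v$. We get $\nu(g)=\dot\lambda\,\nu(u)$ for every functional $\nu$ of the marking. So functionals that vanish on $u$ annihilate the hyperplane $T_fE$.

In case (a) there are two independent such functionals. The same holds in case (b), because markings of different roots are disjoint. This is a contradiction.

*Conditions (c) and (d) have codimension at least two.* The triples $(x,q,\lambda)$ with $q$ singular at $x$ form a variety of dimension $\dim W$. It maps to $W$ by $f=q+\lambda u$, so it suffices to count conditions on triples.

Since $d\ge3$, the 3-jet of a form at one point can be prescribed freely, and so can its 1-jets at two points. Thus (c) has codimension at least two. In (d), the equation $u(x)=0$ is one condition, and each of the three alternatives is a further condition on $q$. For the first alternative, note that a second singular point imposes $n+1$ equations and moves in $n$ dimensions.

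*Multiplicities outside $R$.* Let $f\notin R$. Since (a) fails, $Z_f$ is finite. Fix a root $\lambda$. Near a singular point $x$ of $q$, Euler's identity shows that $Z_f$ is defined in an affine chart by $q-\mu u$ and its partial derivatives in the chart coordinates. Here $\mu$ is the displacement from $\lambda$.

Suppose first that $u$ is nonzero at every singular point of $q$. Eliminating $\mu=q/u$ identifies $Z_f$ locally with the critical scheme of $q/u$. This has length one at a node and two at a cusp. Since (a) and (c) fail, $\lambda$ has multiplicity at most two. If it is a double root, it has a marking of length two, and hence a nonzero functional vanishing on $u$.

Suppose instead that $u(x)=0$ at a singular point $x$. Since (d) fails, $x$ is the only singular point of $q$. There are also local coordinates $(z,z')$ with
$$u=z,\qquad q=\kappa z^2+q_2(z')+\text{terms of degree at least }3,$$
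where $\kappa\ne0$ and $q_2$ is a nondegenerate quadratic form. Eliminating $\mu=\partial_zq$ leaves the equations $\partial_{z'}q=0$ and $q-z\partial_zq=0$. The first gives $z'=O(z^2)$, and the second becomes $-\kappa z^2+O(z^3)=0$. So $\lambda$ is a double root, and evaluation at $x$ is a functional vanishing on $u$.

Since (b) fails, there is at most one multiple root, and it is double. ∎

### 5.2. The differential

**Lemma 5.2.** *If $(n,d)\notin\{(1,3),(1,4),(2,3)\}$, then the differential of $\Phi_u$ is injective at every $f\notin R$.*

*Proof.* Let $g$ lie in its kernel. Then every simple root has derivative zero in the direction $g$. Its eigenvector $x$ is a reduced point of $Z_f$, so it varies holomorphically with $f$. Pairing (5.1) with $x$ gives $g(x)=\dot\lambda\,u(x)=0$. By Lemma 5.1, $g$ vanishes on $Z_f$ except possibly on a union $Z'$ of connected components of total length at most two.

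If $n=1$, then $d\ge5$, and $g$ has at least $D-2=2d-4>d$ zeros. So $g=0$.

Let $n\ge2$. The ideal $J$ of $2\times2$ minors has the expected codimension $n$, so the Eagon–Northcott complex resolves it [3, §A2.6]. Thus $J$ is saturated, its generators have degree $2m$, and its first syzygies have degree $3m$. The scheme $Z'$ lies on a line. For every linear form $\ell$ vanishing on that line, $\ell g$ belongs to $J$ and has degree $m+2$.

If $d\ge4$, then $m+2<2m$, so $g=0$. If $d=3$, then $n\ge3$, and there are two independent such forms $\ell_1,\ell_2$. If $g\ne0$, the identity $\ell_2(\ell_1g)=\ell_1(\ell_2g)$ is a nonzero syzygy of degree $5<3m$. This is impossible. ∎

### 5.3. The covering argument

Assume that $(n,d)$ is not exceptional. Let $X$ be the normalization of $\Phi_u(W)$. By Theorem B, the induced map $\pi:W\to X$ is finite and surjective. Put
$$X^\circ=X\setminus(\operatorname{Sing}X\cup\pi(R)),\qquad W^\circ=\pi^{-1}(X^\circ).$$
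Since $X$ is normal and $\pi$ is finite, $W\setminus W^\circ$ has codimension at least two. Hence $W^\circ$ is simply connected.

By Lemma 5.2, $W^\circ\to X^\circ$ is a proper local biholomorphism, and so a covering map. It is therefore the universal cover, and its deck group acts transitively on each fiber. As $X\to\Phi_u(W)$ is birational, the general fiber of $\Phi_u$ is an orbit of the deck group.

Let $\gamma$ be a deck transformation. By Hartogs' theorem it extends to a biholomorphism of $W$ with $\Phi_u\circ\gamma=\Phi_u$. By (4.3), $\|\gamma(f)\|\le C^2\|f\|$, so $\gamma$ is linear by Liouville's theorem. We have
$$\Delta(\lambda u-\gamma f)=\Delta(\lambda u-f)\qquad\text{for all }\lambda\text{ and }f.$$
Taking $f=u$ shows that $\Phi_u(\gamma u-u)=\lambda^D$. So $\gamma u=u$ by Proposition 4.1.

Taking $\lambda=0$ shows that $\gamma$ preserves the discriminant. By biduality [6, Chapter 1], its transpose preserves the Veronese variety, and so induces an automorphism of $\mathbb P^n$. The Veronese variety is irreducible and spans $\mathbb PW^*$. Therefore $\gamma f=f\circ A$ for some $A\in GL_{n+1}$, after absorbing a scalar into $A$. Since $\gamma u=u$, we have $u\circ A=u$.

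Conversely, every $A$ with $u\circ A=u$ preserves $\Phi_u$, because substitution by $A$ multiplies $\Delta$ by a constant, which must then be $1$. This proves the description of the general fiber.

Now let $u$ be the Fermat form. Its Hessian determinant is a multiple of $\prod x_i^{d-2}$, so such a matrix $A$ permutes the coordinate hyperplanes. The stabilizer of $u$ thus consists of the $d^{n+1}(n+1)!$ monomial matrices whose nonzero entries are $d$-th roots of unity. Exactly $d$ of these, the scalar matrices, act trivially on $W$. So a general orbit has $d^n(n+1)!$ elements.

### 5.4. The exceptional formats

Keep $u$ equal to the Fermat form. By Bézout's theorem, $N$ forms on $\mathbb C^N$ with no nontrivial common zero define a finite surjection whose degree is the product of their degrees.

**Binary cubics.** Here $\dim W=D=4$, so $\Phi_{\rm sym}$ has degree $4!=24$, as noted in [5].

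**Binary quartics.** We use the classical invariants $I_2$ and $I_3$ of degrees $2$ and $3$. They can be scaled so that $\Delta=I_2^3+I_3^2$, with $I_2(u)=1$ and $I_3(u)=0$. Put
$$U=I_2(\lambda u-f),\qquad V=I_3(\lambda u-f).$$
Then $U$ is monic of degree $2$ in $\lambda$, $\deg V\le2$, and $\Phi_{\rm sym}(f)=U^3+V^2$. The five nonconstant coefficients of $U$ and $V$ have degrees $1,2$ and $1,2,3$ in $f$. By Proposition 4.1 they have no nontrivial common zero. So $f\mapsto(U,V)$ is a finite surjection of degree $12$.

Suppose $U^3+V^2=U_1^3+V_1^2$ for another such pair, with $U_1\ne U$. Then
$$(U-U_1)(U^2+UU_1+U_1^2)=(V_1-V)(V_1+V).$$
Comparing degrees shows that $U-U_1$ is constant, so $(U,U_1)$ depends on three parameters. Factoring the nonzero left side adds one scaling parameter. Such pairs $(U,V)$ therefore form a set of dimension at most $4<5$.

For a general pair we must then have $U_1=U$ and $V_1=\pm V$. The general fiber has $2\cdot12=24$ elements.

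**Ternary cubics.** We use Aronhold's invariants $I_4$ and $I_6$. They can be scaled so that $\Delta=I_6^2+I_4^3$, with $I_6(u)=1$ and $I_4(u)=0$. Put
$$U=I_6(\lambda u-f),\qquad V=I_4(\lambda u-f).$$
Then $U$ is monic of degree $6$ and $\deg V\le3$. As before, $f\mapsto(U,V)$ is a finite surjection of ten-dimensional spaces, now of degree $6!\,4!$.

Suppose $U^2+V^3=U_1^2+V_1^3$ with $U_1\ne U$. Then
$$(U-U_1)(U+U_1)=V_1^3-V^3\ne0 .$$
The factor $U+U_1$ has leading coefficient $2$, so $(V,V_1)$ determines $(U,U_1)$ up to finitely many choices. Such pairs $(U,V)$ form a set of dimension at most $8<10$.

For a general pair we must then have $U_1=U$ and $V_1^3=V^3$. The general fiber has $3\cdot6!\cdot4!=51840$ elements. This completes the proof of Theorem C. ∎
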